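\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\rip}[2]{\langle #1,#2\rangle_A}
\newcommand{\lip}[2]{{}_A\langle #1,#2\rangle}

\begin{document}

\title[Cyclic vectors and Picard groups]{Cyclic vectors and Picard groups of stably projectionless C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Picard group; Fundamental group; Stably projectionless C$^*$-algebra; Strict comparison; Baire category}
\subjclass[2020]{Primary 46L05, Secondary 46L08; 46L35}

\begin{abstract}
We give a short proof of Nawata's exact sequence
\[\begin{CD}
1 @>>> \mathrm{Out}(A) @>>> \mathrm{Pic}(A) @>>> \mathcal{F}(A) @>>> 1
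\end{CD}\]
for a simple exact $\sigma$-unital stably projectionless C$^*$-algebra $A$ having a unique tracial state, no unbounded trace, almost unperforated Cuntz semigroup and almost stable rank one. By Baire's theorem, a generic vector in an equivalence bimodule of dimension one is cyclic on both sides, and such a vector determines an automorphism. The Coward--Elliott--Ivanescu isomorphism theorem is not used. Moreover, the same method works without the stable rank assumption. This gives the nuclear case without passing through $\mathcal{Z}$-stability.
\end{abstract}
\maketitle

\section{Introduction}
The Picard group $\mathrm{Pic}(A)$ of a C$^*$-algebra $A$, defined by Brown, Green and Rieffel \cite{BGR}, consists of the isomorphism classes of $A$-$A$-equivalence bimodules. It contains the group $\mathrm{Out}(A)$ of automorphisms modulo those implemented by unitary multipliers. For unital algebras, Kodaka \cite{Kod} studied this inclusion by means of full projections, and Nawata and Watatani \cite{NW} related it to an analogue of the fundamental group of a II$_1$ factor. Nawata extended the fundamental group to non-unital algebras in \cite{Na1}. When $A$ is simple and $\sigma$-unital, with a unique tracial state $\tau$ and no unbounded trace, it is
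$$
\mathcal{F}(A)=\{d_\tau(h)\;|\;h\in(A\otimes\K)_+,\ \overline{h(A\otimes\K)h}\cong A\},
$$
where $d_\tau$ is the dimension function of $\tau$. Suppose in addition that $A$ is exact and stably projectionless, has almost stable rank one, and has almost unperforated Cuntz semigroup. The main result of \cite{Na2}, Theorem 4.1 there, states that we then have an exact sequence
\[\begin{CD}
1 @>>> \mathrm{Out}(A) @>>> \mathrm{Pic}(A) @>>> \mathcal{F}(A) @>>> 1.
\end{CD}\]

The difficulty is to show that a bimodule of dimension one comes from an automorphism. In \cite{Na2} this is deduced from two results. The first, based on work of Elliott, Robert and Santiago \cite{ERS}, says that positive elements of equal finite dimension are Cuntz equivalent. The second says that Cuntz equivalent Hilbert modules are isomorphic. Coward, Elliott and Ivanescu \cite[Theorem 3]{CEI} proved this for stable rank one, by an approximate intertwining of compactly contained submodules with a unitary correction at each stage. It was reproved in terms of positive elements in \cite{CES} and \cite{Lin}, and Robert \cite{Rob2} observed that almost stable rank one suffices. (See \cite{BL} for a partial converse and \cite{APQ} for a recent version for rings.) Every earlier route to the exact sequence that we know of passes through this isomorphism theorem.

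In this paper we shall use neither result. We look instead for one vector $\xi$ in the bimodule such that both $\xi A$ and $A\xi$ are dense. Strict comparison gives vectors $\zeta_n$ with $\zeta_n\rip{\zeta_n}{\xi}\to\xi$ for every $\xi$. Replacing $\rip{\zeta_n}{\xi}$ by a nearby invertible element and applying Baire's theorem, we find that $\xi A$ is dense for generic $\xi$. By symmetry $A\xi$ is dense for generic $\xi$. Two generic conditions hold simultaneously, so there is nothing to intertwine. Apart from basic facts on Hilbert modules and traces, we quote only the standard translation of almost unperforation into strict comparison, which \cite{Na2} also quotes.

Several ingredients are old. Approximation by invertibles is also the way stable rank enters \cite{CEI}. The passage from two density conditions to a unitary is familiar from the proof of Kasparov's stabilization theorem by Mingo and Phillips \cite{MP}. The category argument follows the pattern of Birkhoff's transitivity theorem, and Robert \cite[Section 2]{Rob1} used a similar open condition in a category argument about strictly positive elements. We have not seen them combined in the present way.

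The proof of Nawata's theorem ends in Section \ref{sec:main}. In Section \ref{sec:comparison}, which is not needed for it, we shall remove the stable rank assumption by a direct perturbation.

\section{The Picard group}\label{sec:Picard}
In this section we fix notation and construct the maps in the sequence. For Hilbert modules and equivalence bimodules, see \cite{RW}.

\textit{Throughout the paper, $A$ is a simple $\sigma$-unital C$^*$-algebra with a unique tracial state $\tau$ and no unbounded trace.} Thus every densely defined lower semicontinuous trace on $A$ is a multiple of $\tau$. We fix a strictly positive element $s$ of $A$ and write $\tilde A$ for the unitization.

Put $\Theta_{\xi,\eta}(\zeta)=\xi\rip{\eta}{\zeta}$. We identify $A\otimes\K$ with the compact operators $K_A(H_A)$ on the standard Hilbert module $H_A$, and $A$ with $A\otimes e_{11}$. The trace $\hat\tau=\tau\otimes\mathrm{Tr}$ is faithful and lower semicontinuous. It is finite on $(h-\epsilon)_+$ for $h\geq0$ and $\epsilon>0$, and $\hat\tau(\Theta_{\xi,\xi})=\tau(\rip{\xi}{\xi})$. Put $d_\tau(h)=\lim_n\hat\tau(h^{1/n})$. This equals $1$ for every strictly positive element of $A$.

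For $\alpha\in\mathrm{Aut}(A)$, the equivalence bimodule $\E_\alpha$ is the left Hilbert module $A$ with $\xi\cdot a=\xi\alpha(a)$ and $\rip{\xi}{\eta}=\alpha^{-1}(\xi^*\eta)$. As for any C$^*$-algebra, $[\alpha]\mapsto[\E_\alpha]$ is an injective homomorphism $\rho_A:\mathrm{Out}(A)\to\mathrm{Pic}(A)$ \cite[Section 3]{BGR}. Indeed, an isomorphism $\E_\alpha\to\E_{\mathrm{id}}$ is right multiplication by a unitary multiplier $u$, and right linearity says that $\alpha(a)u=ua$.

Let $\E$ be an $A$-$A$-equivalence bimodule. The inverse of $[\E]$ is the class of the dual bimodule $\E^*$. The map $\xi\mapsto\xi^*$ is a conjugate linear isometry of $\E$ onto $\E^*$ with $(a\xi)^*=\xi^*a^*$. The left action is an isomorphism of $A$ onto $K_A(\E)$ sending $\lip{\xi}{\eta}$ to $\Theta_{\xi,\eta}$. Hence $K_A(\E)$ is $\sigma$-unital, that is, $\E$ is countably generated. By Kasparov's stabilization theorem (see \cite{MP}), $\E\cong\overline{hH_A}$ as a right Hilbert module for some $h\in(A\otimes\K)_+$. We have $K_A(\overline{hH_A})=\overline{h(A\otimes\K)h}$, and nonzero Hilbert $A$-modules are full by simplicity. So the elements $h$ arising in this way are exactly those with $\overline{h(A\otimes\K)h}\cong A$.

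The following homomorphism is the one constructed in \cite{Na1} and \cite{Na2} with countable bases. Here we obtain it as the ratio of two traces.

\begin{pro}\label{pro:T}
For each $A$-$A$-equivalence bimodule $\E$ there is a unique number $T(\E)\in\mathbb{R}_+^\times$ such that
\begin{equation}\label{eq:T}
\tau(\rip{\eta}{\xi})=T(\E)\,\tau(\lip{\xi}{\eta})\qquad(\xi,\eta\in\E).
\end{equation}
If $\E\cong\overline{hH_A}$ as a right Hilbert module, then $T(\E)=d_\tau(h)$. Moreover $T$ is a homomorphism of $\mathrm{Pic}(A)$ onto $\mathcal{F}(A)$, and $T\circ\rho_A=1$.
\end{pro}
\begin{proof}
Uniqueness holds because $\tau$ is faithful. Let $\E=\overline{hH_A}$, with left action $\varphi:A\to\overline{h(A\otimes\K)h}$. Then $\hat\tau\circ\varphi$ is a nonzero densely defined lower semicontinuous trace, so it equals $\lambda\tau$ with $0<\lambda<\infty$. Evaluating at $\lip{\xi}{\xi}$ and polarizing gives (\ref{eq:T}) with $T(\E)=\lambda$. Since $\varphi^{-1}(h)$ is strictly positive, $d_\tau(h)=\lambda d_\tau(\varphi^{-1}(h))=\lambda$. In particular the image of $T$ is $\mathcal{F}(A)$.

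For $\xi\in\E_1$ and $\eta\in\E_2$, put $b=\lip{\eta}{\eta}$. Using (\ref{eq:T}) twice, we have
\begin{align*}
\tau(\rip{\xi\otimes\eta}{\xi\otimes\eta})
&=\tau(\rip{\eta}{\rip{\xi}{\xi}\eta})=T(\E_2)\,\tau(\rip{\xi}{\xi b})\\
&=T(\E_1)T(\E_2)\,\tau(\lip{\xi b}{\xi})\\
&=T(\E_1)T(\E_2)\,\tau(\lip{\xi\otimes\eta}{\xi\otimes\eta}).
\end{align*}
Taking $\xi\otimes\eta\neq0$, we see that $T$ is multiplicative. Finally $T(\E_\alpha)=1$ because $\tau\circ\alpha^{-1}=\tau$.
\end{proof}

\begin{pro}\label{pro:bicyclic}
If an $A$-$A$-equivalence bimodule $\E$ contains a vector $\xi$ with $\overline{\xi A}=\E=\overline{A\xi}$, then $\E\cong\E_\alpha$ for some $\alpha\in\mathrm{Aut}(A)$.
\end{pro}
\begin{proof}
Put $b=\rip{\xi}{\xi}^{1/2}$. Since $\rip{a\xi}{a\xi}\leq\|a\|^2b^2$ and $A\xi$ is dense, the hereditary subalgebra $\overline{bAb}$ contains $\rip{\eta}{\eta}$ for every $\eta\in\E$. By fullness it is all of $A$, so $\overline{bA}=A$. The map $\xi a\mapsto ba$ preserves right inner products, and hence extends to an isomorphism $U:\E\to A$ of right Hilbert modules.

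The composition $A\cong K_A(\E)\cong K_A(A)=A$ is an automorphism $\beta$ with $U(a\eta)=\beta(a)U(\eta)$. Put $\alpha=\beta^{-1}$. Then $\alpha\circ U:\E\to\E_\alpha$ is a bijection preserving both actions and the right inner product. It preserves the left inner product as well, since $\lip{\eta}{\eta'}\zeta=\eta\rip{\eta'}{\zeta}$.
\end{proof}

\section{The Cuntz semigroup and cyclic vectors}\label{sec:cyclic}
In this section we show that a generic vector in a Hilbert module of dimension at most one is cyclic. For background on Cuntz comparison, see \cite{APT}.

For $a,b\in(A\otimes\K)_+$, write $a\precsim b$ if $r_nbr_n^*\to a$ for some $r_n\in A\otimes\K$. The resulting ordered semigroup $\mathrm{Cu}(A)$ is \textit{almost unperforated} if $(m+1)x\leq my$ for some $m\in\mathbb{N}$ forces $x\leq y$. We say that $A$ has \textit{strict comparison} if
$$
d_\tau(a)<d_\tau(b)<\infty\quad\Longrightarrow\quad a\precsim b.
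$$
We quote the following standard fact. It combines \cite[Proposition 3.2 and Corollary 4.7]{Ror} with Haagerup's theorem on quasitraces \cite{Haa}. For the non-unital setting, see \cite[Proposition 4.2, Remark 4.3 and Proposition 6.2]{ERS}.

\begin{pro}\label{pro:comparison}
If $A$ is exact and $\mathrm{Cu}(A)$ is almost unperforated, then $A$ has strict comparison.
\end{pro}

Let $f_n$ be the continuous function which is $0$ on $[0,1/n]$, is $1$ on $[2/n,\infty)$, and is affine in between. The first step of the next proof is a well-known observation (see, for example, \cite[Section 2]{FL}). The main theorem needs only the case $k=s$, and not the last assertion.

\begin{lem}\label{lem:rank one}
Assume that $A$ is stably projectionless and has strict comparison. Let $h\in(A\otimes\K)_+$ and $k\in A_+$ satisfy $d_\tau(h)\leq d_\tau(k)$. Then there are vectors $\zeta_n\in\overline{hH_A}$ such that
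$$
\zeta_n\rip{\zeta_n}{\eta}\to\eta\qquad\text{for all }\eta\in\overline{hH_A}.
$$
Moreover $\zeta_nc=0$ whenever $c\in A$ and $kc=0$.
\end{lem}
\begin{proof}
We may assume that $h\neq0$. Put $e_n=f_n(h)$. The trace $\hat\tau$ induces a measure $\mu$ on $\sigma(h)\setminus\{0\}$ with total mass $d_\tau(h)\leq1$, and $\mu$ has full support by faithfulness. Since $A\otimes\K$ has no nonzero projection, $\sigma(h)$ meets $(0,1/n)$. Therefore
\begin{equation}\label{eq:gap}
d_\tau(e_n)=\mu((1/n,\infty))<d_\tau(h).
\end{equation}
By strict comparison there is $r_n\in A\otimes\K$ with $\|r_nkr_n^*-e_n\|<1/n$. The vector $\kappa=(k^{1/2},0,0,\dots)\in H_A$ satisfies $\Theta_{\kappa,\kappa}=k$. Put $\zeta_n=e_nr_n\kappa\in\overline{hH_A}$. Then $\|\Theta_{\zeta_n,\zeta_n}-e_n^3\|<1/n$, and $e_n^3\eta\to\eta$ for every $\eta\in\overline{hH_A}$. Finally, $kc=0$ implies $\kappa c=0$.
\end{proof}

A vector $\xi$ in a right Hilbert $A$-module $\X$ is \textit{cyclic} if $\overline{\xi A}=\X$. For $\eta\in\X$ and $\epsilon>0$, the set
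$$
U(\eta,\epsilon)=\{\xi\in\X\;|\;\|\eta-\xi a\|<\epsilon\text{ for some }a\in A\}
$$
is open. If $\eta_1,\eta_2,\dots$ generate $\X$, then the set of cyclic vectors is $\bigcap_{i,m}U(\eta_i,1/m)$, because $\overline{\xi A}$ is a closed submodule. By Baire's theorem, this is a dense $G_\delta$ set as soon as every $U(\eta,\epsilon)$ is dense. No separability is required.

\begin{pro}\label{pro:generic}
Assume that $A$ is stably projectionless, has strict comparison, and satisfies $A\subseteq\overline{\mathrm{GL}(\tilde A)}$. If $h\in(A\otimes\K)_+$ and $d_\tau(h)\leq1$, then the cyclic vectors form a dense $G_\delta$ subset of $\overline{hH_A}$.
\end{pro}
\begin{proof}
The module $\overline{hH_A}$ is countably generated, so it suffices to show that each $U(\eta,\epsilon)$ is dense. Take $\zeta_n$ as in Lemma \ref{lem:rank one} with $k=s$. Given $\xi\in\overline{hH_A}$, choose $g_n\in\mathrm{GL}(\tilde A)$ with
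$$
\|\zeta_n\|\,\|g_n-\rip{\zeta_n}{\xi}\|<1/n.
$$
Then $\zeta_ng_n\to\xi$. On the other hand, $(\zeta_ng_n)A=\zeta_nA$ contains $\zeta_n\rip{\zeta_n}{\eta}$, which tends to $\eta$. Hence $\zeta_ng_n\in U(\eta,\epsilon)$ for all large $n$.
\end{proof}

\section{Main result}\label{sec:main}
As in \cite{Na2}, $A$ has \textit{almost stable rank one} if $B\subseteq\overline{\mathrm{GL}(\tilde B)}$ for all $\sigma$-unital hereditary subalgebras $B$ of $A\otimes\K$. We shall use this only for $B=A$.

\begin{thm}\label{thm:main}(\cite[Theorem 4.1]{Na2})
Suppose that the C$^*$-algebra $A$ is simple, exact, $\sigma$-unital and stably projectionless, and has a unique tracial state and no unbounded trace. If $A$ has almost stable rank one and $\mathrm{Cu}(A)$ is almost unperforated, then
\[\begin{CD}
1 @>>> \mathrm{Out}(A) @>\rho_A>> \mathrm{Pic}(A) @>T>> \mathcal{F}(A) @>>> 1
\end{CD}\]
is an exact sequence.
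\end{thm}
\begin{proof}
By Section \ref{sec:Picard}, it remains to show that $\mathrm{Ker}(T)\subseteq\mathrm{Im}(\rho_A)$. Let $T(\E)=1$, so that $T(\E^*)=1$ as well. Since $A$ has strict comparison by Proposition \ref{pro:comparison}, Proposition \ref{pro:generic} applies to both $\E$ and $\E^*$. Hence
$$
\{\xi\in\E\;|\;\overline{\xi A}=\E\}\quad\text{and}\quad\{\xi\in\E\;|\;\overline{A\xi}=\E\}
$$
are dense $G_\delta$ subsets of the Banach space $\E$. They intersect by Baire's theorem, and Proposition \ref{pro:bicyclic} gives $[\E]\in\mathrm{Im}(\rho_A)$.
\end{proof}

\section{Stably projectionless C$^*$-algebras with strict comparison}\label{sec:comparison}
In this section we remove the assumption on invertible elements from Proposition \ref{pro:generic}. We cut off the small part of a vector and use strict comparison to fill the space that this frees.

Recall that $d_\tau$ is subadditive, is additive on orthogonal elements, and satisfies $d_\tau(x^*x)=d_\tau(xx^*)$ and $d_\tau(a)=\sup_{\delta>0}d_\tau((a-\delta)_+)$. Also $d_\tau(a)\leq d_\tau(h)$ for positive $a\in\overline{h(A\otimes\K)h}$.

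\begin{pro}\label{pro:generic2}
Assume that $A$ is stably projectionless and has strict comparison. If $h\in(A\otimes\K)_+$ and $d_\tau(h)\leq1$, then the cyclic vectors form a dense $G_\delta$ subset of $\X=\overline{hH_A}$.
\end{pro}
\begin{proof}
Given $\xi,\eta\in\X$ and $\epsilon>0$, it suffices to find $\xi'\in U(\eta,\epsilon)$ with $\|\xi'-\xi\|<\epsilon$. Since $f_n(h)\xi\to\xi$ and $f_n(h)\eta\to\eta$, we may replace $\xi,\eta,h$ by $f_n(h)\xi,f_n(h)\eta,f_n(h)$. By (\ref{eq:gap}), we may therefore assume that $d_\tau(h)<1$.

Put $b=\rip{\xi}{\xi}$ and $\theta=\Theta_{\xi,\xi}\in\overline{h(A\otimes\K)h}$. If $x\in A\otimes\K$ has first column $\xi$ and all other columns zero, then $b=x^*x$ and $\theta=xx^*$. Thus $d_\tau(b)=d_\tau(\theta)$. For $m\in\mathbb{N}$, put $p=f_m$, $q(t)=\max\{1-mt,0\}$, and
$$
k=q(b)\,s\,q(b)\in A_+,\qquad l=(1-p(\theta))\,h\,(1-p(\theta)).
$$
A state $\omega$ of $A$ with $\omega(b)=0$ satisfies $\omega(k)=\omega(s)>0$. So $k+b$ is strictly positive, and
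$$
d_\tau(k)\geq1-d_\tau(b).
$$
The elements $l$ and $(\theta-2/m)_+$ are orthogonal and lie in $\overline{h(A\otimes\K)h}$, so
$$
d_\tau(l)\leq d_\tau(h)-d_\tau((\theta-2/m)_+).
$$
As $m\to\infty$, the right side tends to $d_\tau(h)-d_\tau(b)<1-d_\tau(b)$. Fix $m$ so large that $d_\tau(l)\leq d_\tau(k)$ and $2/m<\epsilon^2$. Then $\xi_0=\xi p(b)=p(\theta)\xi$ satisfies
$$
\|\xi-\xi_0\|^2=\|b(1-p(b))^2\|\leq2/m<\epsilon^2.
$$

The vector $\eta_1=(1-p(\theta))\eta$ belongs to $\overline{(1-p(\theta))h^{1/2}H_A}=\overline{lH_A}\subseteq\X$. Since $kp(b)=0$, Lemma \ref{lem:rank one} applied to $l$ and $k$ gives $\zeta\in\X$ with
$$
\|\eta_1-\Theta_{\zeta,\zeta}\eta_1\|<\epsilon,\qquad \zeta p(b)=0.
$$
The second relation gives $\Theta_{\zeta,\xi_0}=0=\Theta_{\xi_0,\zeta}$. Put $\xi'=\xi_0+t\zeta$, where $t>0$ is so small that $\|\xi'-\xi\|<\epsilon$. Then $\xi'A$ contains the ranges of
$$
\Theta_{\xi',\xi_0}=\Theta_{\xi_0,\xi_0}=\theta p(\theta)^2\quad\text{and}\quad\Theta_{\xi',\zeta}=t\,\Theta_{\zeta,\zeta}.
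$$
By functional calculus, the closure of the first range contains $p(\theta)\eta$. Hence $\overline{\xi'A}$ contains $p(\theta)\eta+\Theta_{\zeta,\zeta}\eta_1$, whose distance from $\eta=p(\theta)\eta+\eta_1$ is less than $\epsilon$.
\end{proof}

\begin{thm}\label{thm:general}
The sequence in Theorem \ref{thm:main} is exact for every simple $\sigma$-unital stably projectionless C$^*$-algebra having a unique tracial state, no unbounded trace and strict comparison.
\end{thm}
\begin{proof}
Repeat the proof of Theorem \ref{thm:main} with Proposition \ref{pro:generic2} in place of Propositions \ref{pro:comparison} and \ref{pro:generic}.
\end{proof}

\begin{rem}
(i) For separable nuclear $A$, Theorem \ref{thm:general} is \cite[Corollary 5.13]{Na2}. The proof there first establishes $\mathcal{Z}$-stability by extending the work of Matui and Sato \cite{MS}, and then obtains almost stable rank one from \cite{Rob2}. The argument above needs neither step. It does not reprove the $\mathcal{Z}$-stability theorem \cite[Theorem 5.11]{Na2}, which is a separate result.

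(ii) At least for separable exact $A$, the redundancy of the stable rank assumption is already known, since the results of Fu and Lin \cite[Theorem 1.1 and Section 5]{FL} show that such an algebra has stable rank one. In that case our contribution is only the direct proof.
\end{rem}

\end{document}
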